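# A Short Proof of the Universal Recovery Theorem for Multihop Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $k$ packets are scattered among the $n$ nodes of a broadcast network, and that every node needs all of them. Courtade and Wesel characterized the transmission schedules that make this possible, by a reduction to the multicast theorem of network coding. This paper gives a short, self-contained proof of their characterization. The transmissions are chosen one at a time, and each need only avoid one subspace per receiver. The proof uses no auxiliary graph, flows, matchings or determinants, and it works over every finite field with at least $n-1$ elements.

## I. Introduction

Suppose that each of $n$ nodes holds some of $k$ packets and can broadcast to its neighbors. A schedule prescribes how many transmissions each node makes in each round, but leaves their contents open. For which schedules can the contents be chosen so that every node learns every packet? This outcome is called *universal recovery*.

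Courtade and Wesel [1, Theorem 1] answered the question with a family of inequalities indexed by nested sequences of node sets. Their results on fully connected networks, regular networks and divisible packets all start from this theorem. The purpose of this paper is to prove it directly.

### A. Related Work

Cooperative data exchange was first studied for fully connected networks [2], where optimal schemes can be computed efficiently [1], [3]. On general graphs, the minimum number of transmissions is NP-hard even to approximate within some logarithmic factor [4].

The proof in [1] builds a time-expanded graph and shows that multicast on this graph is equivalent to universal recovery. It then invokes the multicast theorem [5], and applies six modification rules to bring an arbitrary cut into a normal form. Over a small field, the standard proofs of the multicast theorem have two further stages [7]–[9]. The max-flow min-cut theorem supplies disjoint paths to each receiver, and an algebraic or greedy argument then serves all receivers at once. Haeupler, Kim and Médard [10] treat arbitrary schedules with a hypergraph in which a transmission reaches all future copies of its recipients. Our bookkeeping is essentially theirs, but they also rely on the multicast theorem. We know of no earlier proof of the characterization that avoids it.

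Two ideas below are borrowed.

- We make one choice at a time, keep a family of inequalities valid, and use submodularity to merge the tight ones. This is the method of Lovász's proof of Edmonds' branching theorem [11], and it goes back to Rado's proof of Hall's theorem [12]. (A common generalization of Edmonds' theorem and the multicast theorem appears in [13].)
- We choose each coding vector outside certain subspaces, as do Li, Yeung and Cai [6] and Jaggi *et al.* [8]. The construction in [8] is the closest to ours. It also avoids one subspace per receiver, but it obtains these subspaces from a precomputed system of disjoint paths.

### B. Our Contributions

We show that the subspaces to be avoided can be read off from the inequalities themselves. A single induction then does the work of both the flow argument and the code construction, and cuts never have to be normalized. The only tools are the formula
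$$\dim(A+B)+\dim(A\cap B)=\dim A+\dim B$$
and a count of the vectors in a union of subspaces. The proof of the theorem appeals to no other result.

### C. Organization

Section II fixes the model and notation. Section III states the theorem and a corollary on finding codes. Section IV contains the proofs, and Section V concludes.

## II. System Model and Definitions

We use the model of [1]. The node set is $V=\{1,\dots,n\}$. Node $i$ hears the nodes in its neighborhood $\Gamma(i)$, which includes $i$ itself, and $\Gamma(S)=\bigcup_{i\in S}\Gamma(i)$. The packets $P=\{p_1,\dots,p_k\}$ take arbitrary values in a finite field $\mathbb F$ with $q$ elements. Node $i$ initially holds $P_i\subseteq P$, where $\bigcup_i P_i=P$, and we write $P_i^c=P\setminus P_i$. These data form a network $\mathcal T$.

**Definition 1 (Schedule).** A *schedule* for $r$ rounds is an array $\{b_i^j\}$ of nonnegative integers. In round $j$, node $i$ makes $b_i^j$ transmissions, each carrying one element of $\mathbb F$.

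Fix a schedule. An *item* is a packet or a transmission, and $\Omega$ is the set of all items. Items are labels, so two items remain distinct even when they carry the same value. The items held by node $i$ after round $t$ form the set $K_i^t$, where
$$K_i^0=P_i,\qquad K_i^t=K_i^{t-1}\cup\{\text{transmissions made in round } t \text{ by nodes of }\Gamma(i)\}.$$
If $e$ is a transmission of node $i$ in round $t$, its set of *inputs* is $I(e)=K_i^{t-1}$.

**Definition 2 (Universal Recovery).** A *scheme* specifies the value of each transmission as a function of the values of its inputs. The schedule *permits universal recovery* if, under some scheme, the values of $K_v^r$ determine all the packets for every node $v$.

**Example 1 (Line Network [1]).** Three nodes lie on a path, with $P_1=\{p_1\}$, $P_2=\emptyset$ and $P_3=\{p_2\}$. In round 1, nodes 1 and 3 make transmissions $e_1$ and $e_2$. In round 2, node 2 makes transmission $e_3$. Then $I(e_3)=\{e_1,e_2\}$, and the end nodes finish with $K_1^2=\{p_1,e_1,e_3\}$ and $K_3^2=\{p_2,e_2,e_3\}$.

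**Definition 3 (Chain).** A *chain* is a sequence $(S_0,\dots,S_r)$ of nonempty proper subsets of $V$ such that $S_{j-1}\subseteq S_j\subseteq\Gamma(S_{j-1})$ for $1\le j\le r$.

## III. Main Results

The statements are collected here and proved in Section IV.

### A. Necessary and Sufficient Conditions for Universal Recovery

**Definition 4.** The region $\mathcal R_r(\mathcal T)$ consists of the schedules that satisfy
$$\sum_{j=1}^r\ \sum_{i\in\Gamma(S_{j-1})\setminus S_j} b_i^{\,r+1-j}\ \ge\ \Bigl|\bigcap_{i\in S_r}P_i^c\Bigr| \tag{1}$$
for every chain $(S_0,\dots,S_r)$.

We say that a transmission is *counted* by the chain if, for some $j$, it is made in round $r+1-j$ by a node of $\Gamma(S_{j-1})\setminus S_j$. The left side of (1) is the number of counted transmissions.

**Theorem 1.** *Let $q\ge n-1$. A schedule permits universal recovery in $r$ rounds if and only if it belongs to $\mathcal R_r(\mathcal T)$. In that case a linear scheme suffices.*

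This is Theorem 1 of [1], where the standing assumption is $q\ge 2n$. The smaller field is only a by-product, since $q\ge n$ already follows by combining the reduction in [1] with [8].

### B. Finding a Code

It is noted in [1] that a code can be found with the algorithm of [8], or at random as in [9]. Both possibilities also follow from our proof. Let $N=\sum_{i,j}b_i^j$.

**Corollary 1.** *Let $q\ge n-1$, and let the schedule belong to $\mathcal R_r(\mathcal T)$.*

*(a) If the transmissions are independent, uniformly random linear combinations of their inputs, then universal recovery is achieved with probability at least $(1-(n-1)/q)^N$.*

*(b) A linear scheme achieving universal recovery can be computed deterministically with a number of operations polynomial in $n$, $k$, $r$ and $N$.*

## IV. Proofs of Main Results

### A. Necessity

*Proof of Theorem 1, "only if".* Take any scheme, linear or not, that achieves universal recovery, and take any chain. Set the packets held by $S_r$ to zero, and let the other $m=|\bigcap_{i\in S_r}P_i^c|$ packets vary. We claim that, for $j=r,\dots,0$, the values of the counted transmissions determine the values of $K_i^{r-j}$ for all $i\in S_j$.

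This is clear for $j=r$. Assume it for some $j\ge1$, and let $i\in S_{j-1}$. Since $i\in S_j$, the values of $K_i^{r-j}$ are determined. Each transmission that $i$ hears in round $r+1-j$ is either counted or sent by a node of $S_j$, and in the second case its inputs are determined. This proves the claim for $j-1$.

A node of $S_0$ recovers every packet. The counted transmissions therefore distinguish all $q^m$ possibilities, so there are at least $m$ of them. This is (1). ∎

### B. Sufficiency

Let the schedule belong to $\mathcal R_r(\mathcal T)$. Say that a transmission $e$ *enters* a set $Y\subseteq\Omega$ if
$$e\in Y\quad\text{and}\quad I(e)\not\subseteq Y.$$
For each node $v$, let $\mathcal Y_v=\{Y: K_v^r\subseteq Y\subseteq\Omega\}$. This family is closed under union and intersection.

**Lemma 1.** *For every node $v$ and every $Y\in\mathcal Y_v$, at least $|P\setminus Y|$ transmissions enter $Y$.*

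*Proof.* Put $S_0=\{v\}$ and
$$S_j=\{i\in\Gamma(S_{j-1}) : K_i^{r-j}\subseteq Y\},\qquad 1\le j\le r.$$
Then $K_i^{r-j}\subseteq Y$ whenever $i\in S_j$, including for $j=0$. Since $K_i^t$ grows with $t$, it follows that $S_{j-1}\subseteq S_j$. It also follows that $P\setminus Y\subseteq\bigcap_{i\in S_r}P_i^c$.

If $S_r=V$, then $P\setminus Y$ is empty and we are done. Otherwise $(S_0,\dots,S_r)$ is a chain, and by (1) it counts at least $|P\setminus Y|$ transmissions. Let $e$ be one of them, made in round $r+1-j$ by $i\in\Gamma(S_{j-1})\setminus S_j$. Some $i'\in S_{j-1}$ hears it, so $e\in K_{i'}^{r+1-j}\subseteq Y$. Since $i\notin S_j$, we have $I(e)=K_i^{r-j}\not\subseteq Y$. Thus $e$ enters $Y$. ∎

We now give each item $a$ a vector $x_a\in\mathbb F^k$, meaning that $a$ carries the value $x_a\cdot(p_1,\dots,p_k)$. The packets get the unit vectors. The transmissions get their vectors one at a time, in order of rounds, with ties broken arbitrarily. A transmission is *pending* until it has a vector.

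Let $\langle Y\rangle$ be the span of the vectors assigned so far to items of $Y$, and define
$$g(Y)=\dim\langle Y\rangle+\#\{\text{pending transmissions that enter }Y\}.$$
We will maintain the condition
$$g(Y)\ge k\qquad\text{for all } v\in V \text{ and } Y\in\mathcal Y_v. \tag{2}$$

**Lemma 2.** *Suppose that (2) holds, and let $e$ be the first pending transmission. There are at most $n-1$ proper subspaces of $\langle I(e)\rangle$ such that any choice of $x_e\in\langle I(e)\rangle$ outside them preserves (2).*

*Proof.* Define $h(Y)$ in the same way as $g(Y)$, but leave $e$ out of the count. By (2), every $Y\in\mathcal Y_v$ has $h(Y)\ge k-1$, with equality only if $e$ enters $Y$. Call $Y\in\mathcal Y_v$ *critical for $v$* if equality holds.

*Step 1: The union of two sets critical for $v$ is critical for $v$.* The function $h$ is submodular, that is,
$$h(Y\cup Z)+h(Y\cap Z)\le h(Y)+h(Z). \tag{3}$$
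For the dimension term, this follows from $\langle Y\cup Z\rangle=\langle Y\rangle+\langle Z\rangle$ and $\langle Y\cap Z\rangle\subseteq\langle Y\rangle\cap\langle Z\rangle$. Each remaining term has the form
$$\mathbf 1[f\text{ enters }Y]=\mathbf 1[f\in Y]-\mathbf 1[\{f\}\cup I(f)\subseteq Y].$$
The first indicator on the right satisfies (3) with equality, and the second satisfies the reverse inequality. This proves (3). If $Y$ and $Z$ are critical for $v$, the right side of (3) equals $2(k-1)$. Both terms on the left are at least $k-1$, so both equal $k-1$.

Hence each node $v$ that has a critical set has one, $Y_v$, that contains all the others. The sender of $e$ has no critical set, because every set in its family contains $I(e)$.

*Step 2: $\langle Y_v\rangle$ does not contain $\langle I(e)\rangle$.* Suppose it does, and add the items of $I(e)$ to $Y_v$. The span does not change. None of the added items is pending, so any pending transmission that enters the new set also enters $Y_v$. Hence $h$ does not increase, and $Y_v\cup I(e)$ is critical for $v$. But $e$ does not enter this set, which is a contradiction.

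*Step 3: Choosing $x_e$.* The spaces $\langle Y_v\rangle\cap\langle I(e)\rangle$ are thus at most $n-1$ proper subspaces of $\langle I(e)\rangle$. Let $x_e\in\langle I(e)\rangle$ avoid them all, and let $Y\in\mathcal Y_v$. The new value of $g(Y)$ is $h(Y)$ plus the increase in $\dim\langle Y\rangle$. If $Y$ is not critical, then $h(Y)\ge k$ already. If $Y$ is critical, then $e\in Y$ and $x_e\notin\langle Y_v\rangle\supseteq\langle Y\rangle$, so the dimension rises by one. In both cases (2) is preserved. ∎

*Proof of Theorem 1, "if".* Initially $\dim\langle Y\rangle=|P\cap Y|$ and all transmissions are pending, so Lemma 1 gives (2).

In a space of dimension $d\ge1$ over $\mathbb F$, a union of at most $q$ proper subspaces contains at most $1+q(q^{d-1}-1)<q^d$ vectors. (If $d=0$, there are no proper subspaces to avoid.) Since $n-1\le q$, Lemma 2 lets us assign all the vectors in turn while preserving (2).

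Each $x_e$ lies in $\langle I(e)\rangle$, so each transmission is a linear function of its inputs. At the end nothing is pending, and (2) with $Y=K_v^r$ reads $\dim\langle K_v^r\rangle\ge k$. Hence every node $v$ can solve for all the packets. ∎

**Example 2.** In Example 1, suppose that $x_{e_1}=(1,0)$ and $x_{e_2}=(0,1)$ have been chosen. For $e=e_3$, the largest critical sets are $Y_1=K_1^2$ and $Y_3=K_3^2$. They span the two coordinate axes. Over the binary field the only remaining vector is $(1,1)$, so node 2 sends $p_1+p_2$.

### C. Finding a Code

*Proof of Corollary 1.* (a) Given the earlier choices, $x_e$ is uniform on $\langle I(e)\rangle$. It lies in any given proper subspace with probability at most $1/q$. By Lemma 2, each of the $N$ steps preserves (2) with conditional probability at least $1-(n-1)/q$.

(b) We use the following result of Schrijver [14]: a minimizer of a submodular function on the subsets of an $m$-element set can be found with a number of function evaluations and arithmetic operations polynomial in $m$. Apply it to
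$$Z\mapsto(|\Omega|+1)\,h(K_v^r\cup Z)-|Z|,\qquad Z\subseteq\Omega\setminus K_v^r,$$
evaluating $h$ by Gaussian elimination. This finds a largest minimizer of $h$ on $\mathcal Y_v$. It therefore tells us whether $v$ has a critical set, and gives $Y_v$ if so.

Let $L_1,L_2,\dots$ be the resulting spans $\langle Y_v\rangle$. We avoid them one after another, as in [8], starting from $x=0$. Suppose that $x\in\langle I(e)\rangle$ avoids $L_1,\dots,L_{s-1}$ but lies in $L_s$. By Step 2, some input of $e$ has a vector $z\notin L_s$. No vector $z+\lambda x$ lies in $L_s$, and each earlier subspace excludes at most one $\lambda\in\mathbb F$. Since $s\le n-1\le q$, trying $s$ values of $\lambda$ yields a vector that avoids $L_1,\dots,L_s$. ∎

## V. Concluding Remarks

The characterization of Courtade and Wesel follows from one invariant. In any set of items that contains everything a node will hold, the rank already obtained plus the number of pending transmissions that enter the set is at least $k$. The chain inequalities establish this at the start, and avoiding one subspace per receiver preserves it.

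The argument uses neither connectivity nor symmetry of the neighbor relation. It therefore applies unchanged to directed networks, with $\Gamma(i)$ the set of nodes that $i$ hears. We have not revisited the other results of [1], and we do not claim that $n-1$ is the smallest field size that always suffices.
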